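\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}^{(0)}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ka}{\mathfrak{a}}
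\newcommand{\kb}{\mathfrak{b}}
\newcommand{\ke}{\mathfrak{e}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\po}{\mathsf{o}}
\newcommand{\px}{\mathsf{x}}
\newcommand{\ox}{\mathsf{ox}}
\newcommand{\bulk}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A Short Construction of the Renormalisation Group Map for Weakly Coupled $|\varphi|^4$ Models in $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Park's theorem that the weakly coupled $n$-component $|\varphi|^4$ model in dimension $d\ge4$, with short- or long-range interaction, admits a controlled renormalisation group (RG) map. The six successive transformations of the earlier constructions are replaced by one inclusion--exclusion formula. The cancellations come from explicit factors that equal one on the full torus, and the bounds on the new error coordinate follow from a single inequality. The original statement needs three corrections, concerning two exponents and derivatives of high order, and we give counterexamples to the uncorrected versions.
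\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\ge4$ and $n\ge1$, and let $\Lambda=\mathbb Z^d/L^N\mathbb Z^d$. A field is a function $\varphi:\Lambda\to\R^n$. For $\eta\in[0,1/2)$, $g>0$ and $\nu\in\R$, the $|\varphi|^4$ model is the measure with density proportional to
\[
\exp\Big(-\tfrac12\big(\varphi,(-\Delta)^{1-\eta/2}\varphi\big)-\sum_{x\in\Lambda}\big(\tfrac12\nu|\varphi_x|^2+\tfrac14g|\varphi_x|^4\big)\Big).
\]
The RG method integrates out its Gaussian part one length scale at a time. After $j$ steps the result is described by a local polynomial $V_j$ and an error coordinate $K_j$. Brydges and Slade \cite{BS5} constructed a map $(V_j,K_j)\mapsto(V_{j+1},K_{j+1})$ that contracts $K_j$ when $(d,\eta)=(4,0)$. Park \cite{P} extended it to $d\ge4$ and $\eta<1/2$, in a norm that also records decay at large fields, and used it in \cite{P2} to study finite-size scaling. This article gives a new proof of the main theorem of \cite{P}, stated below as Theorem~\ref{thm:main}.

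\subsection{Fluctuation integral}

Put $[\varphi]=(d-2+\eta)/2$ and $\chi_k=2^{-(k-j_m)_+}$, where $j_m\in\{0,1,\dots,\infty\}$ is the mass scale. Fix $j<N$. We use the following properties of the finite range decomposition of \cite[Sections~1.2 and 1.8]{P}.

\begin{definition}\label{def:FRD}
The covariance matrices $\Gamma_1,\dots,\Gamma_{j+1}$ depend continuously on a parameter $\mathbf a$, which includes the mass. They are invariant under lattice isometries, $\Gamma_k(x,y)=0$ if $x$ and $y$ are at distance $\ge L^k$, and
\begin{equation}\label{eq:Gamma}
|\nabla^\alpha\Gamma_k|\lesssim\chi_{k-1}L^{-(2[\varphi]+|\alpha|)(k-1)}\qquad(|\alpha|\le8d).
\end{equation}
\end{definition}

Let $\E$ be the expectation over a centred Gaussian field $\zeta$ whose components are independent with covariance $\Gamma_{j+1}$, and let $\theta F(\varphi)=F(\varphi+\zeta)$. With $\Delta_C=\sum_{x,y}C(x,y)\,\partial_{\varphi_x}\cdot\partial_{\varphi_y}$, we have $\E\theta=e^{\Delta_{\Gamma_{j+1}}/2}$ on polynomials. For polynomials $F,F'$ put
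\begin{equation}\label{eq:F}
\F_C[F;F']=e^{\Delta_C/2}\big[(e^{-\Delta_C/2}F)(e^{-\Delta_C/2}F')\big]-FF'
=\sum_{m\ge1}\frac1{m!}\big\langle D^mF,C^{\otimes m}D^mF'\big\rangle .
\end{equation}

\subsection{Observable fields}

Two points $\po,\px\in\Lambda$ carry commuting variables with $\sigma_\po^2=\sigma_\px^2=0$. Writing $\sigma_\ox=\sigma_\po\sigma_\px$, every function has four sectors,
\[
F=F_\bulk+\sigma_\po F_\po+\sigma_\px F_\px+\sigma_\ox F_\ox .
\]
The projections onto them are denoted $\pi_*$, and $F_\bulk$ is called the bulk part. The symbol $\#$ stands for $\po$ or $\px$. We set $\F_{\pi,C}[F;F']=\F_C[F;\pi_\bulk F']+\F_C[(1-\pi_\bulk)F;F']$, and obtain $\Cov_\pi$ from the covariance under $\E$ in the same way. Note that $\Cov_\pi[F;F]=\Var F$.

\subsection{Block structure}

The torus is paved by the set $\cB_j$ of cubes of side $L^j$, called $j$-blocks. Unions of $j$-blocks are polymers. They form the set $\cP_j$, and $|X|$ is the number of blocks of $X$. Two sets touch if their $\ell^\infty$-distance is at most one, and this defines connected components. A polymer is \emph{small} if it is connected and has at most $2^d$ blocks. We write $X^\square$ for the union of the small polymers that meet $X$, and $\overline X$ for the least $(j+1)$-polymer containing $X$.

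For a function $I$ of blocks put $I^X=\prod_{b\subset X}I(b)$. A function $K$ of connected polymers is extended to $\cP_j$ by multiplying over components. Then
\[
(I\circ K)(Y)=\sum_{X\in\cP_j,\,X\subset Y}I^{Y\setminus X}K(X).
\]

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $\eta\in[0,1/2)$, let the covariances be as in Definition~\ref{def:FRD}, and choose the parameters as in Section~\ref{sec:par}, with $L$ large. For every $j<N$ there is a controlled RG map at scale $j$ which respects the graded structure.
\end{theorem}

The two terms are defined next. The norms, the domains $\cD_j^{(0)}$ and $\cK_j$, the interaction $I_j(V)$ and the perturbative pair $(\delta u_{\rm pt},V_{\rm pt})$ are recalled in Sections~\ref{sec:act}--\ref{sec:pot}. Here and below the index $j$ is often omitted and $j+1$ is written $+$. With $g_j$ the reference coupling constant, put
\[
\beta=d-4+2\eta,\qquad r_j=L^{-\beta j},\qquad \lambda_j=\chi_j^{3/2}g_j^3r_j^{\ka},\qquad\omega_j=g_j^{9/4}r_j^{\kb}.
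\]

\begin{definition}\label{def:ctrl}
A \emph{controlled RG map} sends $(V,K)\in\cD^{(0)}\times\cK$ and $\mathbf a$ to a field-independent potential $\delta u$, a potential $V_+\in\cV^{(0)}$ and an activity $K_+\in\cN_+$, in such a way that
\begin{equation}\label{eq:id}
\E\theta\big(I(V)\circ K\big)(\Lambda)=e^{-\delta u(\Lambda)}\big(I_+(V_+)\circ K_+\big)(\Lambda).
\end{equation}
With $R=(\delta u+V_+)-(\delta u_{\rm pt}+V_{\rm pt})$, and constants $M_{p,q}$ independent of $j$ and $N$, we require
\begin{align}
\norm{D_{V_\bulk}^pD_K^qR}_{\ell_+}&\le M_{p,q}\times
\begin{cases}\lambda_+&(q=0)\\1&(q=1)\\0&(q\ge2),\end{cases}\label{eq:R}\\
\norm{D_{V_\bulk}^pD_K^qK_+}_{\cW_+}&\le M_{p,q}(g_+r_+)^{-p}\times
\begin{cases}\mu_p\lambda_+&(q=0)\\ \omega_+^{1-q}&(q\ge1),\end{cases}\label{eq:K}\\
\norm{K_+}_{\cW_+}<C_{\rm RG}\lambda_+,&\qquad
\norm{D_KK_+}_{\cW_+}\le\tfrac1{32}L^{-\max\{1/2,\,\beta\ka\}},\label{eq:C}
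\end{align}
and that all these derivatives be continuous in $\mathbf a$. Directions are measured in $\norm\cdot_\cV$ and $\norm\cdot_\cW$. The factor $\mu_p$ is $1$, except that $\mu_p=g^{-3/4}$ when both $d\ge6$ and $p\ge\cM$. The map \emph{respects the graded structure} if it commutes with $\pi_\bulk$, $\pi_\bulk+\pi_\po$ and $\pi_\bulk+\pi_\px$.
\end{definition}

\begin{remark}\label{rem:compare}
We compare this with the statement in \cite[Section~1.4]{P}.
\begin{enumerate}
\item Our conclusion is stronger in two respects. The bound \eqref{eq:R} has none of the negative powers of $r$ allowed there, and \eqref{eq:C} holds also when $j+1=N$.
\item The printed statement is false in three places, as Appendix~\ref{app:ex} shows, and we have corrected them.
\begin{enumerate}
\item For $d=4$, \cite{P} takes $\ka=3$. We prove this for $\eta<2/5$, and it fails for $\eta>2/5$. For $\eta\ge2/5$ we allow any $\ka\in(2,\frac{2+\eta}{2\eta})$.
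\item For $d=4$ and $\eta<1/12$, the exponent $1/2$ in \eqref{eq:C} fails if the norm parameter $\epsilon'$ is too small, so we assume $\beta\ka+d\epsilon'/2>1/2$. Without this assumption the proof gives everything except that exponent.
\item In \cite{P}, $\mu_p=1$ for all $p$. For $d\ge6$ this fails at $p=\cM+1$. The truncation order $\cM$ is at our disposal, so any given number of derivatives obey the bound as printed.
\end{enumerate}
We do not decide the borderline cases, namely $\ka=3$ at $\eta=2/5$, and equality in (b).
\item Two conventions need to be made precise. Derivatives of test functions are counted separately in each variable, as in \cite{BS1}; the product property used throughout \cite{P} requires this. Also, \cite{P} uses two algebraic properties of lattice monomials, (L2) and (L3) below, which for $d\ge6$ depend on the discretisation. We prove the theorem for every discretisation that has them, and construct one in Appendix~\ref{app:basis}.
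\end{enumerate}
\end{remark}

\subsection{Overview of the proof}

Suppose that a function $\cZ$ of $(j+1)$-polymers factorises over components, and that $\cZ(\Lambda)=e^{\delta u(\Lambda)}\E\theta(I\circ K)(\Lambda)$. Then inclusion--exclusion shows that $K_+=(-I_+)\circ\cZ$ solves \eqref{eq:id}. The obvious candidate for $\cZ(Y)$ is the fluctuation integral restricted to $Y$. It gives a poor $K_+$, because the restriction cuts interactions across the boundary of $Y$.

We restore these interactions, to leading order, by multiplying with factors
\[
1+\psi\,(\one_{Z'\subset Y}-\one_{Z\subset Y}),
\]
where $\psi$ is a small polynomial and $Z,Z'$ are nested connected polymers. Such a factor equals one at $Y=\Lambda$, so it cannot affect \eqref{eq:id}. To first order it moves $\psi$ from $K_+(Z)$ to $K_+(Z')$. Its polynomial growth is absorbed by the decay built into the norm.

Sections~\ref{sec:act}--\ref{sec:pot} set up the spaces, and Section~\ref{sec:map} defines the map. Section~\ref{sec:stab} bounds all products that can occur. In Section~\ref{sec:est} we prove one inequality of the form $\norm{K_+}\le C_0L^{-\vartheta}\norm K+C_1\lambda$ on a complex domain, and deduce the theorem from Cauchy's estimate.

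\subsection{Relation to earlier works}

The coordinates, the norms and the second-order perturbation theory come from \cite{BS1,BS2,BBS3,BS4,BS5}. The decaying regulator, the truncated exponential and the exponents for $(d,\eta)\ne(4,0)$ are due to \cite{P}. The polymer algebra goes back to \cite{BY}. Lemmas~\ref{lem:field}, \ref{lem:Y}, \ref{lem:space}, \ref{lem:loc} and \ref{lem:ineq} are versions of standard estimates from \cite{Bry,BS1,BS2,BS4,BS5}, and we include their proofs. The only estimates we import are the two elementary inequalities \eqref{eq:prod}.

The idea of moving polynomials between polymers by means of a vanishing sum is found in \cite{Bry,BS5}. In \cite{BS5,P} it is carried out by a change of variables in the polymer gas. This is applied twice in a chain of six maps, and each map has its own estimate. Our boundary factors replace that chain. For gradient models, RG maps given by one formula appear in \cite{Bry,AKM,ABKM}, and localising on one block after summing over small polymers is also done in the last two.

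Three further steps are shorter than in \cite{P}. We localise after integrating, so $R$ is linear in $K$. We bound the second-order term $W$ by a direct sum over scales, without induction. Finally, contraction is reduced to two Taylor expansions, one in the field and one in space, so one localisation serves both norms. The use of Cauchy's estimate follows \cite{BS5}, and the nilpotent variable in Section~\ref{sec:stab} is a finite version of the extended norm of \cite{BBS}.

\subsection{Notation and choice of parameters}\label{sec:par}

Let $\vartheta_0=2d-7+2\eta$, except that $\vartheta_0=2+\eta$ if $d=4$ and $\eta>0$. Fix $\ka\in(2,3]$, $\kt\in[0,1]$ and $\epsilon'\in(0,\frac12]$ with
\[
\beta\ka<\vartheta_0,\qquad \beta\kt<\min\{\tfrac14,\tfrac12-\eta\},\qquad\beta\ka+\tfrac d2\epsilon'>\tfrac12,
\]
and put $\kb=2(1+\ka)/3$ and $\kp=\ka-\kb$. Apart from Remark~\ref{rem:compare}(2), this allows the values of $\ka$ and $\epsilon'$ in \cite{P}. We have $2<\kb<3$ and $\beta(\ka-2)=3\beta\kp\le1$. Hence
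\begin{equation}\label{eq:theta}
\vartheta:=\min\{\vartheta_0,\ \beta\kb+1,\ \beta\ka+\tfrac d2\epsilon'\}>\max\{\tfrac12,\beta\ka\}.
\end{equation}
Fix also an integer $\cM\ge2$ and constants $C_\cD\ge1$, $k_0>0$ and $\kappa\in(0,1/n]$.

The remaining constants are chosen in the following order: $L$ large, $\rho$ small, $c$ small, $C_{\rm RG}$ large, and $g_{\max}$ small. The sequence $g_j\in(0,g_{\max}]$ is arbitrary subject to $\frac12\le g_{j+1}/g_j\le2$.

Constants in $\lesssim$ and $\asymp$, and those denoted $C$, do not depend on $L$. Constants in $O(\cdot)$ may depend on $L$. Neither kind depends on $j$, $N$, $\mathbf a$ or on anything chosen after $L$.

\section{Polymer activities}\label{sec:act}

\subsection{Taylor norms}

For a test function $f$ on $(\Lambda\times\{1,\dots,n\})^p$, let $\norm f_{\Phi_j}=\max L^{j|\alpha|}|\nabla^\alpha f|$, where $\alpha$ has at most $3d$ lattice derivatives in each variable. For a field, $\norm\varphi_{\Phi_j(X)}$ is the least norm of a field equal to $\varphi$ on $X$. The seminorm $\norm\varphi_{\tilde\Phi_j(X)}$ is defined in the same way, with equality up to an affine function, or up to a constant if $j=N$.

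Let $\kh=(\kh,\kh_\sigma,\kh_{\sigma\sigma})$ be positive weights with $\kh_{\sigma\sigma}\le\kh_\sigma^2$. Put $\kh^{(\bulk)}=1$, $\kh^{(\#)}=\kh_\sigma$, $\kh^{(\ox)}=\kh_{\sigma\sigma}$ and
\[
\norm F_{\kh,T_j(\varphi)}=\sum_*\kh^{(*)}\sum_{p\ge0}\frac{\kh^p}{p!}\sup_{\norm f_{\Phi_j}\le1}|D^pF_*(\varphi;f)|.
\]
This increases with $\kh$ and decreases with $j$. By \cite[Propositions~3.7 and 3.10]{BS1},
\begin{equation}\label{eq:prod}
\norm{FF'}_{\kh,T(\varphi)}\le\norm F_{\kh,T(\varphi)}\norm{F'}_{\kh,T(\varphi)},\qquad
\norm F_{\kh,T(\varphi)}\le\norm F_{\kh,T(0)}(1+\norm{\varphi/\kh}_\Phi)^{\deg F},
\end{equation}
the second inequality being for polynomials. Let $\Tay_mF$ be the Taylor polynomial of $F$ at $\varphi=0$ of degree less than $m$.

\begin{lemma}\label{lem:field}
If $F$ is scalar and $\kh'\le\kh$, then
\[
\norm{F-\Tay_mF}_{\kh',T(\varphi)}\le(\kh'/\kh)^m(1+\norm{\varphi/\kh'}_\Phi)^m\sup_{0\le s\le1}\norm F_{\kh,T(s\varphi)}.
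\]
\end{lemma}
\begin{proof}
Let $S$ be $(\kh'/\kh)^m$ times the supremum. Derivatives of order $p\ge m$ contribute at most $S$ in total. For $p<m$, Taylor's formula expresses $D^p(F-\Tay_mF)(\varphi;f)$ as an average of $D^mF(s\varphi;f\otimes\varphi^{\otimes(m-p)})/(m-p)!$. This contributes at most $\binom mp\norm{\varphi/\kh'}_\Phi^{m-p}S$. Now sum over $p$.
\end{proof}

If $F$ depends only on $\varphi|_X$, then $\Phi$ may be replaced by $\Phi(X)$ in \eqref{eq:prod} and in the lemma.

\subsection{Regulators and the space of $K$}

Let $j_\ox=\min\{j\ge0:3\cdot2^dL^j>|\po-\px|_\infty\}$. The two sets of weights are
\begin{gather*}
\ell_j=L^{2d}L^{-[\varphi]j},\qquad
\ell_{\sigma,j}=\begin{cases}g_jL^{(1-3\eta/2)(j\wedge j_\ox)}2^{(j-j_\ox)_+}&(d=4)\\ g_jL^{-(d-5+\eta)j}&(d\ge5),\end{cases}\qquad\ell_{\sigma\sigma,j}=\ell_{\sigma,j}^2,\\
h_j=k_0g_j^{-1/4}L^{-dj/4},\quad h_{\sigma,j}=k_0/h_j,\quad
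h_{\sigma\sigma,j}=g_j^{1/2}L^{\frac d2(j\wedge j_\ox)+(\frac d2(1-\epsilon')-\beta\kp)(j-j_\ox)_+}.
\end{gather*}
Each component of $\ell$ is at most that of $h$. Moreover $\ell/h=k_0^{-1}L^{2d}(gr)^{1/4}$ and $\ell\ell_\sigma=O(gr)$. The regulators are
\begin{gather*}
G(X,\varphi)=\prod_{b\subset X}e^{\norm{\varphi/\ell}^2_{\Phi(b^\square)}},\qquad
\tilde G(X,\varphi)=\prod_{b\subset X}e^{\frac12\norm{\varphi/\ell}^2_{\tilde\Phi(b^\square)}},\\
H(X,\varphi)=\exp\Big(-\kappa L^{-dj}\sum_{x\in X}|\varphi_x/h|^2\Big),\qquad\bar G=H\tilde G,
\end{gather*}
and $A(X)=\rho^{(|X|-2^d)_+}$ for connected $X$. (In \cite{P}, $G_N$ and $\tilde G_N$ are raised to the power $L$. That only weakens the norm at scale $N$, and we do not need it.) With suprema over connected $X$ and all $\varphi$, put
\[
\norm K_\cW=\sup\frac{\norm{K(X)}_{\ell,T(\varphi)}}{A(X)G(X,\varphi)}+\omega\sup\frac{\norm{K(X)}_{h,T(\varphi)}}{A(X)\bar G(X,\varphi)}.
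\]
We also write $\omega(\ell)=1$ and $\omega(h)=\omega$.

A function $F$ has the \emph{spin symmetry} if $F_\bulk$ and $F_\ox$ are $O(n)$-invariant, while $F_\#$ is odd and invariant under the stabiliser of the first axis. The space $\cN_j$ consists of the activities $K$ of finite norm with the following properties.
\begin{itemize}
\item $K(X)$ is smooth, has the spin symmetry and depends only on $\varphi|_{X^\square}$.
\item $K(X)$ contains $\sigma_\#$ only if $\#\in X^\square$. In particular $K_\ox(X)=0$ if $X$ is small and $j<j_\ox$.
\item $K_\bulk$ is covariant under the isometries that preserve $\cB_j$.
\end{itemize}
The domain $\cK_j$ is the ball $\norm K_{\cW}<C_{\rm RG}\lambda_j$ in $\cN_j$.

Convolving the indicators of $(j+1)$-blocks with a symmetric bump function gives a covariant partition of unity $(\iota_B)_{B\in\cB_+}$. We take $\iota_B$ supported within $\frac12L^{j+1}$ of $B$, with $\norm{\iota_B}_{\Phi_+}\lesssim1$.

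\begin{lemma}\label{lem:Y}
Suppose that $F(U)$ depends only on the field within $4L^{j+1}$ of $U$, for connected $U\in\cP_+$. Restricting the first supremum in $\norm F_{\cW_+}$ to $\varphi=0$ changes the norm by at most a factor $C$.
\end{lemma}
\begin{proof}
Let $y=\max_{B\subset U}\norm{\varphi/\ell_+}_{\Phi_+(B^\square)}$. For each block $B'$ within $5L^{j+1}$ of $U$, choose a nearest block $B\subset U$ and multiply the optimal extension of $\varphi|_{B^\square}$ by $\iota_{B'}$. The sum of these fields has norm $\lesssim y\ell_+$ and agrees with $\varphi$ wherever $F(U)$ depends on it. Apply \eqref{eq:prod} to $\Tay_{12}F(U)$, and Lemma~\ref{lem:field} in each sector to the remainder:
\[
\norm{F(U)}_{\ell_+,T_+(\varphi)}\lesssim(1+y)^{12}\Big(\norm{F(U)}_{\ell_+,T_+(0)}+(\ell_+/h_+)^{12}\sup_s\norm{F(U)}_{h_+,T_+(s\varphi)}\Big).
\]
Finally $(\ell_+/h_+)^{12}\le\omega_+$, and both $(1+y)^{12}$ and $\bar G_+(U,s\varphi)$ are $\lesssim G_+^{1/2}(U,\varphi)$.
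\end{proof}

\section{Local polynomials and localisation}\label{sec:loc}

\subsection{Symbols and jets}

Consider a homogeneous polynomial of degree $p$ in the field on a cube that does not wrap around the torus. Its \emph{symbol} is the Fourier transform of its symmetric kernel. Its \emph{order} is the order of vanishing of the symbol at zero. Thus it has order at least $q$ exactly when it annihilates polynomial test functions of degree less than $q$.

\begin{lemma}\label{lem:space}
Let $k\le i$, $k<N$, $p\le6$ and $q\le3d$, and let $X$ be a cube of side $\lesssim L^k$. On $X^p$, any test function $f$ differs by a polynomial of degree less than $q$ from some $f'$ with $\norm{f'}_{\Phi_k}\lesssim L^{-q(i-k)}\norm f_{\Phi_i}$. Consequently, a polynomial $F$ in $\varphi|_X$ of degree $p$ and order at least $q$ satisfies
\[
\norm F_{\kh',T_i(0)}\lesssim(\kh'/\kh)^pL^{-q(i-k)}\norm F_{\kh,T_k(0)}.
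\]
\end{lemma}
\begin{proof}
Let $\norm f_{\Phi_i}=1$, and subtract from $f$ its Newton polynomial of degree less than $q$ at a point of $X^p$. Differences of order $t\ge q$ are unchanged, so they are at most $L^{-ti}\le L^{-q(i-k)}L^{-tk}$. Forward differences of order $t<q$ vanish at the base point. Summing along paths, downwards in $t$, shows that they are $\lesssim L^{-qi}L^{(q-t)k}$ within distance $CL^k$ of $X^p$. Multiply by a cutoff in each variable, smooth on scale $L^k$, to obtain $f'$.
\end{proof}

Put $q_0=0$, $q_1=\lceil[\varphi]\rceil-1$, $q_2=2d-6$ and $q_4=2\lfloor d/2\rfloor-4$. The \emph{jet} of $F$ records the symbol of its Taylor component of degree $p$ up to order $q_p$. Here $p\in\{0,2,4\}$ for $F_\bulk$, $p=1$ for $F_\#$, and $p=0$ for $F_\ox$.

Let $Z$ be a point or a block. We call $F$ \emph{symmetric about $Z$} if it has the spin symmetry and $F_\bulk$ is invariant under the isometries preserving $Z$. The bulk symbols, taken about the centre of $Z$, are then even functions.

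\subsection{Monomials and localisation}

We fix homogeneous polynomials $S_{\km,x}$ of degree $p_\km$ and order $q_\km$, called monomials. They are translation covariant in $x$ and involve only the field within distance $2d$ of $x$. The bulk monomials are symmetric about $x$ and include $1$, $|\varphi|^2$, $|\varphi|^4$, $\varphi\cdot\Delta\varphi$ and
\[
\nabla\varphi\cdot\nabla\varphi:=\tfrac12\Delta|\varphi|^2-\varphi\cdot\Delta\varphi .
\]
The observable monomials are linear in $\varphi^{(1)}$. We assume:
\begin{itemize}
\item[(L1)] The jets of the monomials form a basis of the symmetric jets, and the leading terms of their symbols are linearly independent.
\item[(L2)] The span of the bulk monomials is preserved by $\Delta_\Gamma$, for every isometry-invariant $\Gamma$.
\end{itemize}
A third condition (L3), needed only for $d\ge6$, is stated in Section~\ref{sec:pot}. For $d=4,5$ the monomials of \cite{P} qualify, since the only quartic one is $|\varphi|^4$.

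The space $\cU$ of potentials consists of the families
\[
U_x=\sum_{\km\ \rm bulk}u_\km S_{\km,x}+\sum_{\#}\one_{x=\#}\Big(\sigma_\#\sum_{\km\ \rm observable}u_{\#,\km}S_{\km,x}+\sigma_\ox u'_\#\Big).
\]
For any family indexed by points, we write $U(X)=\sum_{x\in X}U_x$ and
\[
\norm U_\kh=\max_{b\in\cB}\sum_{x\in b}\norm{U_x}_{\kh,T(0)}.
\]

Let $F$ be symmetric about $Z$. Suppose that $F_\#=0$ unless $\#\in Z$, and that $F_\ox=0$ unless $Z$ meets $\{\po,\px\}$. Then $\Loc_ZF$ denotes the polynomial $U(Z)$, $U\in\cU$, that has the same jet as $F$. Its $\sigma_\ox$-term is placed at $\po$ if $\po\in Z$, and otherwise at $\px$. For a point $Z$, this is the localisation of \cite{P} restricted to symmetric functions.

\begin{lemma}\label{lem:loc}
Let $k<N$, let $Z$ be a point or a $k$-block, and let $F$ be as above and depend on the field within distance $\lesssim L^k$ of $Z$. Then $\Loc_ZF=U(Z)$ exists and is unique, and
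\[
\sum_{x\in Z}\norm{U_x}_{\kh,T_k(0)}\lesssim\norm F_{\kh,T_k(0)},\qquad
\norm{S_{\km,x}}_{\kh,T_k(0)}\asymp\kh^{p_\km}L^{-q_\km k}.
\]
The first bound holds for each monomial of $U$ separately. The operator $\Loc_Z$ does not lower orders, and for $p=2,4$ the bulk component of degree $p$ of $F-\Loc_ZF$ has order at least $q_p+2$.
\end{lemma}
\begin{proof}
Consider the bulk in degree $p$, and let $v$ be the number of points of $Z$. The Taylor coefficients of order $q$ of the symbol are pairings with polynomials of degree $q$. After a cutoff, we see that they are $\lesssim\kh^{-p}L^{qk}\norm F$. Those of $v^{-1}S_\km(Z)$ vanish for $q<q_\km$, do not depend on $Z$ for $q=q_\km$, and are $\lesssim L^{(q-q_\km)k}$ for $q>q_\km$.

By (L1), the equations for $u_\km$ form an invertible triangular system. Solving it in increasing order gives $v|u_\km|\lesssim\kh^{-p}L^{q_\km k}\norm F$ and shows that orders are not lowered. Observables are treated in the same way, with $v=1$. The upper bound on $\norm{S_{\km,x}}$ is Lemma~\ref{lem:space} from scale $0$, and the lower bound is the case $F=S_{\km,x}$. Finally, an even symbol whose order exceeds the even number $q_p$ has order at least $q_p+2$.
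\end{proof}

\section{Effective potentials}\label{sec:pot}

\subsection{Domain of effective potentials}

The map $\VV$ deletes the field-independent terms of a potential and replaces $\nabla\varphi\cdot\nabla\varphi$ by $-\varphi\cdot\Delta\varphi$. Its range is $\cV^{(0)}$. We write $U=U^{(1)}+U^{(2)}$, where $U^{(2)}$ consists of the quartic monomials of positive order. Thus $U^{(2)}=0$ if $d\le5$.

With $\gamma_\km=p_\km[\varphi]+q_\km-d$, put
\[
\norm U_\cV=\max_{\km\ \rm bulk}|u_\km|\,L^{-j\min\{\gamma_\km,(1+\kt)\beta\}}.
\]
Up to factors $O(1)$, this is the norm $\cV_j(\ell)$ of \cite{P} on the bulk, and it is comparable to $\norm{U_\bulk}_\ell+r^{1+\kt}\max|u_\km|$. Since $\gamma_\km\le2\beta$,
\begin{equation}\label{eq:Vl}
\norm{U_\bulk}_\ell=O(\norm U_\cV),\qquad\norm U_\cV=O(r^{-1}\norm U_\ell).
\end{equation}
The domain $\cD^{(0)}$ consists of the real $V\in\cV^{(0)}$ whose $|\varphi|^4$-coefficient is at least $g/C_\cD$ and which satisfy
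\[
\norm V_\cV\le C_\cD gr,\qquad\norm{V^{(2)}}_\cV\le C_\cD g^{3/2}r,\qquad|u_{\#,\km}|\le C_\cD L^{q_\km j}.
\]
As $C_\cD$ is arbitrary, this contains the domain of \cite{P}.

\subsection{$W$-coordinate and perturbative map}

Let $w_i=\Gamma_1+\dots+\Gamma_i$ and $e_\pm=e^{\pm\Delta_{\Gamma_N}/2}$. Define
\begin{align*}
W_{i,x}(U,U')&=\tfrac12(1-\Loc_x)\F_{\pi,w_i}[U_x;U'(\Lambda)]\qquad(i<N),\\
W_{N,x}(U,U')&=e_+W_{N-1,x}(e_-U,e_-U')+\tfrac12\F_{\pi,\Gamma_N}[U_x;U'(\Lambda)],
\end{align*}
and $W_i(U)=W_i(U,U)$. The last condition on the monomials is the summation by parts used in \cite[Section~5.6]{P}.
\begin{itemize}
\item[(L3)] If $d\ge6$, adding a multiple of $\Delta|\varphi|^2$ to $U$ does not change $\sum_{x\in\Lambda}W_{i,x}(U)$.
\end{itemize}
With $\wp(t)=\sum_{k\le\cM}t^k/k!$, put
\[
\cI[U,W](b)=e^{-U^{(1)}(b)}\,\wp\big(-U^{(2)}(b)\big)\,\big(1+W(b)\big),\qquad I_i(U)=\cI[U,W_i(U)]\ \text{ on }\cB_i .
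\]
We abbreviate $W=W_j(V)$ and $I=I_j(V)$. Let
\[
P_x=\Loc_x\big(\E\theta W_x+\tfrac12\Cov_\pi[\theta V_x;\theta V(\Lambda)]\big)\quad(j+1<N),\qquad P=0\quad(j+1=N).
\]
Then $\delta u_{\rm pt}$ is the field-independent part of $\E\theta V-P$, and $V_{\rm pt}=\VV(\E\theta V-P)$. These definitions, taken from \cite{BBS3,P}, give the identity
\begin{equation}\label{eq:pt}
\E\theta W_x+\tfrac12\Cov_\pi[\theta V_x;\theta V(\Lambda)]=P_x+W_{+,x}(\E\theta V).
\end{equation}
Indeed, \eqref{eq:F} implies $\F_{w_+}[\E\theta F;\E\theta F']=\E\theta\F_w[F;F']+\Cov[\theta F;\theta F']$, and (L2) implies $(1-\Loc_x)\E\theta\Loc_x=0$. For $j+1=N$, \eqref{eq:pt} is the definition of $W_N$.

\section{RG map}\label{sec:map}

From now on $b$ denotes a $j$-block and $B$ a $(j+1)$-block. For $X\in\cP$ put $X^+=\overline{X^\square}$. For $Y\in\cP_+$, let $Y^\circ$ be the union of the blocks $b$ with $b^\square\subset Y$. Thus $X\subset Y^\circ$ if and only if $X^+\subset Y$. Convergence of the integrals below is proved in Section~\ref{sec:stab}.

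\subsection{The new potential}

For small $X$ define
\[
J(X)=\Tay_6\big(\E\theta K(X)/I^X\big),
\]
and put $J(X)=0$ for other connected $X$. Split $J(X)=\sum_{b\subset X^\square}J(X,b)$ as follows. The bulk part is shared equally among the blocks of $X$, the $\sigma_\#$-part goes to the block containing $\#$, and the $\sigma_\ox$-part goes to the block containing $\po$.

The sum $\bar J(b)=\sum_XJ(X,b)$ is symmetric about $b$, and its bulk part is translation covariant. There is therefore one $Q\in\cU$ with $Q(b)=\Loc_b\bar J(b)$ for all $b$. We set
\begin{equation}\label{eq:Vplus}
V_+=\VV(\E\theta V-P-Q),\qquad V^\flat=\E\theta V-P-Q-V_+,\qquad I_+=I_+(V_+),
\end{equation}
and let $\delta u$ be the field-independent part of $V^\flat$. The rest of $V^\flat$ is a multiple of $\Delta|\varphi|^2$, so $V^\flat(\Lambda)=\delta u(\Lambda)$.

\subsection{Boundary factors}

Put $\delta W=W_+(\E\theta V)-W_+(\VV\E\theta V)$. It vanishes if $d\le5$, because $\E\theta V$ then has no term $\nabla\varphi\cdot\nabla\varphi$. In general $\delta W(\Lambda)=0$ by (L3), and $\delta W(B)$ has no constant term. The polynomials
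\[
\delta W(B,B')=\int_0^1D\big(\delta W(B)\big)(s\varphi;\iota_{B'}\varphi)\,ds
\]
therefore satisfy $\sum_{B'}\delta W(B,B')=\delta W(B)$ and $\sum_B\delta W(B,B')=0$.

A \emph{transfer} of a polynomial $\psi$ from $Z$ to $Z'$ is the function $1+\psi(\one_{Z'\subset Y}-\one_{Z\subset Y})$ of $Y\in\cP_+$. Let $\Xi(Y)$ be the product of the following transfers:
\begin{enumerate}
\item[(a)] $J(X,b)$ from $X^+$ to $\overline b$, for small $X$ and $b\subset X^\square$;
\item[(b)] $\frac12\Cov_\pi[\theta V(b);\theta V(b')]$ from $(b\cup b')^+$ to $\overline b$, for ordered pairs $(b,b')$ with $(b\cup b')^+$ connected;
\item[(c)] $\delta W(B)$ from $B$ to $B^\square$, and $\delta W(B,B')$ from $B^\square$ to $B'$, for $B'\subset B^\square$.
\end{enumerate}
In each case $Z$ and $Z'$ are connected, one contains the other, and both have at most $n_0=2^{d(d+1)}$ blocks. Each block meets $O(1)$ transfers. The covariance in (b) vanishes for the omitted pairs, by the finite range property. So the part of $\Xi(Y)$ that is linear in the $\psi$'s equals
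\begin{equation}\label{eq:Xi}
\sum_{b\subset Y}\bar J(b)-\sum_{X\subset Y^\circ}J(X)+\Big\{\tfrac12\Cov_\pi[\theta V(Y);\theta V(\Lambda)]-\tfrac12\Var\theta V(Y^\circ)-\delta W(Y)\Big\}.
\end{equation}

\subsection{The new activity}

With $\hat I=\cI[\E\theta V,\E\theta W]$ on $j$-blocks, define for $Y,U\in\cP_+$
\begin{equation}\label{eq:map}
\boxed{\ \cZ(Y)=\Xi(Y)\,e^{V^\flat(Y)}\,\hat I^{\,Y\setminus Y^\circ}\,\E\theta(I\circ K)(Y^\circ),\qquad
K_+(U)=\sum_{Y\subset U}(-I_+)^{U\setminus Y}\cZ(Y).\ }
\end{equation}

\begin{lemma}\label{lem:alg}
The map \eqref{eq:Vplus}, \eqref{eq:map} satisfies \eqref{eq:id} and respects the graded structure. The function $K_+$ factorises over components, has the three properties listed in the definition of $\cN_+$, and satisfies the hypothesis of Lemma~\ref{lem:Y}.
\end{lemma}
\begin{proof}
The function $(I\circ K)(Y^\circ)$ depends only on $\varphi|_Y$. It factorises over the components of $Y$, and so does its expectation, by the finite range property. A transfer factorises because only the component containing the smaller of $Z,Z'$ can affect it. Hence $\cZ$ and $K_+$ factorise.

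By the binomial theorem,
\begin{equation}\label{eq:mob}
\sum_{Y:\,Z\subset Y\subset U}(-I_+)^{U\setminus Y}I_+^{Y\setminus Z}=\one_{Z=U},
\end{equation}
and the same holds with the two signs exchanged. Thus $I_+\circ K_+=\cZ$. Since $\Xi(\Lambda)=1$ and $\Lambda^\circ=\Lambda$, this gives \eqref{eq:id}.

Every factor of $\cZ(Y)$ and $I_+^Y$ involves only fields and observable points within $4L^{j+1}$ of $Y$. Every operation used commutes with the symmetries, and with setting $\sigma_\po$ or $\sigma_\px$ to zero.
\end{proof}

\section{Stability analysis}\label{sec:stab}

To estimate derivatives, we let the coefficients of $V_\bulk$ and the values of $K$ lie in $\mathbb C[\tau]/(\tau^{m+1})$, for some $0\le m<\cM$. Absolute values and Taylor norms are summed over the powers of $\tau$, which preserves \eqref{eq:prod}. The case $m>0$ is used only to obtain $\mu_p=1$ when $d\ge6$. The standing assumption is
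\begin{equation}\label{eq:A}
V=V^{\rm re}+\dot V,\quad V^{\rm re}\in\cD^{(0)},\quad\dot V\in\pi_\bulk\cV^{(0)},\quad\norm{\dot V}_\cV\le cgr,\quad\norm K_\cW\le c\omega .
\end{equation}
Put $\mu=1$ if $d\le5$ or $\dot V$ is a multiple of $\tau$ (in particular if $\dot V=0$). Otherwise put $\mu=cg^{-3/4}$. By Lemma~\ref{lem:loc}, $\norm V_\ell=O(gr)$ and $\norm V_h\lesssim1$. The quadratic part of $V$ and the part $V^{(2)}$ have $h$-norm $O(c)$.

\subsection{Bounds on bilinear forms}

\begin{lemma}\label{lem:W}
For $i\in\{j,j+1\}$, $U,U'\in\cU$ and $\kh\in\{\ell,h\}$,
\begin{align}
\norm{\pi_\bulk W_i(U,U')}_\ell&=O\big(\chi\norm U_\cV\norm{U'}_\cV\big),\label{eq:W1}\\
\norm{\pi_\bulk W_i(U,U')}_\ell+\norm{\pi_\bulk W_i(U',U)}_\ell&=O\big(\chi r^{\ka-3}\norm U_\cV\norm{U'}_\ell\big),\label{eq:W2}\\
\norm{(1-\pi_\bulk)W_i(U,U')}_\kh&=O\big(\chi(\ell/\kh)^2\norm U_\kh\norm{U'}_\kh\big).\label{eq:W3}
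\end{align}
\end{lemma}
\begin{proof}
On polynomials of bounded degree, the norms at adjacent scales agree up to $O(1)$. The case $i=N$ follows from the case $i=N-1$: the operators $e_\pm$ are bounded in all the norms involved, and the term $\F_{\pi,\Gamma_N}$ obeys the bound \eqref{eq:W3} in every sector, by \eqref{eq:Gamma} and \eqref{eq:F}. So we may assume $i=j<N$.

By bilinearity, let $U=uS$ and $U'=u'S'$ be monomials, with exponents $\gamma,\gamma'$ and orders $q,q'$. We may assume that $S'$ is bulk, since otherwise $W_j(U,U')=0$. Put $w_{k,j}=\Gamma_k+\dots+\Gamma_j$. Then $\F_{w_j}[S_x;S'(\Lambda)]$ is the sum over $1\le k\le j$ and $t\ge1$ of
\[
F_{k,t}=\frac1{t!}\big\langle D^tS_x,(w_{k,j}^{\otimes t}-w_{k+1,j}^{\otimes t})D^tS'(\Lambda)\big\rangle .
\]
Each term of the difference contains a factor $\Gamma_k$, so only the $S'_y$ with $|x-y|\lesssim L^k$ contribute. Also $\norm{w_{k,j}}_{\Phi_k}+\norm{w_{k+1,j}}_{\Phi_k}=O(\chi_k\ell_k^2)$. Hence $\norm{F_{k,t}}_{\ell_k,T_k(0)}=O(\chi_kL^{-(d+\gamma+\gamma')k})$.

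Let $(1-\Loc_x)F_{k,t}$ have degree $p''$ and order at least $q''\le3d$, and put $\gamma''=p''[\varphi]+q''-d$. Lemma~\ref{lem:loc} at scale $k$, followed by Lemma~\ref{lem:space}, gives
\begin{equation}\label{eq:Wk}
L^{dj}\norm{(1-\Loc_x)F_{k,t}}_{\ell,T(0)}=O\big(\chi\,2^{j-k}L^{-\gamma''(j-k)}L^{-(\gamma+\gamma')k}\big).
\end{equation}

Suppose first that $t=1$ and that $S,S'$ are not both quadratic. This covers the observables. Up to symmetrisation, the symbol of $F_{k,1}$ is a product of the symbols of $S$, $\Gamma_k$ and $S'$. So we can take $q''=q+q'\le3d$, and then $\gamma''=\gamma+\gamma'+2-\eta$. The sum of \eqref{eq:Wk} over $k$ is $O(\chi L^{-(\gamma+\gamma')j})$. By homogeneity in $\kh$, these terms obey the bound \eqref{eq:W3}, and hence all three bounds.

Every other nonzero term is bulk. Either $p''=2$ and $\gamma''=2d-6+\eta$, or both monomials are quartic, $p''=4$ and $\gamma''=\beta+q_4+2$. In both cases
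\[
\gamma''\ge2\beta+1-2\eta>2(1+\kt)\beta,\qquad\gamma''\ge\max\{\gamma,\gamma'\}+\tfrac32 .
\]
We have $|u|L^{-\gamma k}\le L^{(1+\kt)\beta(j-k)}\norm U_\cV$. Using this for both monomials makes \eqref{eq:Wk} a geometric series and gives \eqref{eq:W1}. For \eqref{eq:W2}, use instead $|u'|L^{-\gamma'k}=O(L^{\gamma'(j-k)}\norm{U'}_\ell)$. As $\beta\kt<\frac14$ and $\beta-1\le\beta(3-\ka)$, the resulting sum is at most $\sum_k2^{j-k}L^{(\beta-5/4)(j-k)}\lesssim r^{\ka-3}$.
\end{proof}

\subsection{Field inequalities}

For $B\in\cB_+$ and $X\subset\Lambda$, put
\begin{gather*}
z_B=\norm{\varphi/h_+}_{\Phi_+(B^\square)},\qquad\tilde z_B=\norm{\varphi/\ell_+}_{\tilde\Phi_+(B^\square)},\qquad|\varphi|_X^2=L^{-d(j+1)}\sum_{x\in X}|\varphi_x/h_+|^2,\\
\xi_B^2=\chi^{-1}\ell^{-2}L^{-dj}\sum_{x\in(B^\square)^\square}\ \sum_{|\alpha|\le4d}L^{2j|\alpha|}|\nabla^\alpha\zeta_x|^2 .
\end{gather*}
The next lemma is proved in Appendix~\ref{app:ineq}.

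\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item[(i)] $\log G(B,\zeta)\lesssim\xi_B^2$ and $\norm{\zeta/\ell_+}_{\Phi_+(B^\square)}=O(\chi^{1/2}\xi_B)$.
\item[(ii)] $\E\exp(L\sum_{B\subset U}\xi_B^2)\le2^{|U|}$ for $U\in\cP_+$.
\item[(iii)] $\tilde G^2(B,\varphi)\le e^{\tilde z_B^2/4}$.
\item[(iv)] $z_B^2\lesssim|\varphi|^2_{B\setminus X}+(\ell_+/h_+)^2\tilde z_B^2$ if $X\in\cP$ has at most $2^d$ blocks.
\item[(v)] $A(X)\le A_+(X^+)^4$ for connected $X\in\cP$.
\end{enumerate}
\end{lemma}

Since $\kappa|\varphi|_B^2\le z_B^2$, parts (iii) and (iv) allow us to fix an $L$-independent constant $C_*$ such that
\begin{equation}\label{eq:absorb}
\tilde G^2(U,\varphi)\prod_{B\subset U}\exp\big(10z_B^2-\tfrac12C_*|\varphi|^2_{B\setminus X}\big)\le\bar G_+(U,\varphi)\qquad(U\in\cP_+,\ |X|\le2^d).
\end{equation}

\subsection{Sizes of polynomials}

In view of Lemma~\ref{lem:Y}, we treat two cases at once: $\kh=h$ with arbitrary $\varphi$, and $\kh=\ell$ with $\varphi=0$. An unlabelled norm means $\norm\cdot_{\kh_+,T_+(\varphi)}$. Put
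\[
\eb=\begin{cases}\chi^{1/2}gr&(\kh=\ell)\\ \chi^{1/2}(gr)^{1/4}&(\kh=h),\end{cases}\qquad
\ke=\frac{\norm K_\cW}{\omega(\kh)},\qquad\cE=\frac{\mu\lambda}{\omega(\kh)}+c\ke,\qquad\varsigma=\eb+\ke+\cE .
\]
Here $\cE$ is the error we can afford. Since $\eb^3\le\cE$ and $\ke\le c$,
\begin{equation}\label{eq:small}
\varsigma\le4c,\qquad\varsigma^3+\varsigma(\eb^2+\ke+\cE)\lesssim\cE .
\end{equation}
A polynomial $F$ in the fields $\varphi,\zeta$ on $B^\square$ has \emph{size} $s$ if $\norm F\le O(s)(1+z_B+\xi_B)^{O(1)}$. Sizes multiply, and they are preserved by $\E$. For a polynomial in $\varphi$ alone, it suffices by \eqref{eq:prod} to bound the norm at $\varphi=0$.

\begin{lemma}\label{lem:size}
Assume \eqref{eq:A}. Then $\norm{J(X)}_{\kh,T(0)}+\norm Q_\kh\lesssim\ke$. Evaluated on blocks,
\begin{enumerate}
\item[(i)] $\theta V-V$ and $\E\theta V-V$ have size $\eb$, while $V_+-V$ and $V^\flat$ have size $\varsigma$;
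\item[(ii)] $W$, $\theta W$, $P$, $W_+(\VV\E\theta V)$ and the polynomials in transfers (b) and (c) have size $\eb^2$;
\item[(iii)] $W_+(V_+)-W_+(\VV\E\theta V)$ has size $\cE$;
\item[(iv)] any product of $\cM+1$ factors $V^{(2)}$, $\theta V^{(2)}$ or $V_+^{(2)}$ has size $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each term of $\theta V-V$ contains a factor $\zeta$. By Lemma~\ref{lem:ineq}(i), its size is $\chi^{1/2}(\ell/\kh)\norm V_\kh=O(\eb)$. Covariances therefore have size $\eb^2$. The bulk of $W_i$ has degree at most six, so passing from $\ell$ to $h$ costs a factor $(h/\ell)^6=O((gr)^{-3/2})$. Now \eqref{eq:W1}, \eqref{eq:W3} and Lemma~\ref{lem:loc} give (ii).

Next, $\norm{1/I(b)}_{\kh,T(0)}\lesssim1$, because $\norm V_\kh\lesssim1$ while $V^{(2)}(b)$ and $W(b)$ are small. For small $X$, Lemma~\ref{lem:ineq}(i),(ii) and the inequality $\tilde G(X,\varphi+\zeta)\le\tilde G^2(X,\varphi)G(X,\zeta)$ give
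\begin{equation}\label{eq:EK}
\norm{\E\theta K(X)}_{\kh,T(\varphi)}\lesssim\ke\,\tilde G^2(X,\varphi).
\end{equation}
This bounds $J$, and Lemma~\ref{lem:loc} bounds $Q$. Since $\VV V=V$, part (i) follows.

By \eqref{eq:Vl}, $\norm{P+Q}_\cV=O(g^2r)$, so $\norm{V_+}_\cV=O(gr)$. Expand the difference in (iii) by bilinearity. By \eqref{eq:W2}, its bulk has $\ell$-norm
\[
O\big(\chi gr^{\ka-2}(\chi g^2r^2+\norm K_\cW)\big)=O(\lambda+g\norm K_\cW),
\]
and $(h/\ell)^6\le\omega^{-1}$. By \eqref{eq:W3}, its observable part has size $\eb(\eb^2+\ke)$. This proves (iii).

For (iv), let $U$ be $V$ or $V_+$. The monomials of $U^{(2)}$ have order at least two, and $\beta\kt<\frac14$. So $U^{(2)}$ has size $L^{-7j/4}\norm{U^{(2)}}_\cV$ if $\kh=\ell$, and $(gr)^{-1}$ times this if $\kh=h$. Also $\norm{U^{(2)}}_\cV=O(cgr)$, and $L^{-21j/4}\le\chi^{3/2}r^\kp$. Three factors therefore have size $\lambda$ if $\kh=\ell$, and size $c\chi^{3/2}r^\kp=cg^{-3/4}\lambda/\omega$ if $\kh=h$.

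It remains to treat $\kh=h$ when $\dot V$ is a multiple of $\tau$. The $\tau$-free part of $U^{(2)}$ then has $\cV$-norm $O(g^{3/2}r)$. Since $\tau^\cM=0$, at least two of the $\cM+1$ factors contribute that part. The size is thus $g\chi^{3/2}r^\kp\le\lambda/\omega$.
\end{proof}

\subsection{Stability of products}

Write $\Upsilon_B=C(1+z_B)+L^{-d}z_B^2$.

\begin{lemma}\label{lem:stab}
Assume \eqref{eq:A}. Let $X\subset B$ be a $j$-polymer, $s\in[0,1]$ and $V'\in\{V,\E\theta V,V_+\}$. For $\kh=h$,
\[
\norm{e^{-sV'^{(1)}(X)}}\le e^{s(\Upsilon_B-C_*|\varphi|_X^2)},\qquad
\norm{I^X}\le e^{\Upsilon_B-C_*|\varphi|_X^2},\qquad
\norm{e^{sV^\flat(B)}}\le e^{\Upsilon_B}.
\]
Moreover $\norm{I(b)}_{h,T(\varphi)}\le e^{\Upsilon_B}$ if $b^\square\subset B^\square$.
\end{lemma}
\begin{proof}
Write $V'^{(1)}(X)=g'\sum_{x\in X}|\varphi_x|^4+F$. By Lemma~\ref{lem:size}(i), $g'$ is within $O(cg)$ of a positive number $g''\asymp g$. At zero field, $F$ is a linear polynomial of norm $\lesssim1$ plus a polynomial of degree at most two and norm $O(c)$. So $\norm F\le\Upsilon_B/2$, and likewise for $V^\flat(B)$.

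For real $t$, \eqref{eq:prod} gives $\norm{e^{-F'}}\le e^{-t+\norm{F'-t}}$. Take $F'=sg'|\varphi_x|^4$, and let $t$ be the value of $sg''|\varphi_x|^4$ at the given field. Since $\norm{|\varphi_x|^4}\le(|\varphi_x|+\sqrt n\,h_+)^4$ and $gh_+^4\asymp L^{-d(j+1)}$,
\[
\log\norm{e^{-sg'|\varphi_x|^4}}\le s\big(Cgh_+^4-\tfrac12g''|\varphi_x|^4\big)\le sL^{-d(j+1)}\big(C-C_*|\varphi_x/h_+|^2\big).
\]
Summing over $x\in X$ proves the first bound. Each of $\wp(-V^{(2)}(b))$ and $1+W(b)$ has norm at most $1+O(c)(1+z_B)^{C}\le\exp(L^{-3d}(1+z_B^2))$, which gives the bound on $I^X$. The last claim is the same computation at scale $j$, using $\norm{\varphi/h}_{\Phi(b^\square)}\le z_B$.
\end{proof}

A \emph{term} on a polymer $Y$ is a product of the following factors:
\begin{itemize}
\item $\theta K(X)$, for one $j$-polymer $X\subset Y$, possibly empty;
\item $e^{-(1-s)V^{(1)}(b)-sV'^{(1)}(b)}$ with $V'\in\{\theta V,\E\theta V,V_+\}$, for each $b\subset Y\setminus X$;
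\item $e^{sV^\flat(B)}$, for each $B\subset Y$;
\item $O(1)$ polynomials for each $B$ that meets $Y$.
\end{itemize}
Here $s\in[0,1]$ and $V'$ may vary from factor to factor. The \emph{size} of the term is the product of the sizes of its polynomials and of $\ke A(X')$ over the components $X'$ of $X$. Averages over the parameters $s$ also count as terms.

\begin{lemma}\label{lem:term}
A term $F$ of size $t$ on $U\in\cP_+$ satisfies $\E\norm F\le O(1)^{|U|}\,t\,\bar G_+(U,\varphi)$.
\end{lemma}
\begin{proof}
Let $\kh=h$. We have $H(X,\varphi)\le\exp(-\frac\kappa2L^{d/2}|\varphi|_X^2)\le e^{-C_*|\varphi|_X^2}$. Thus every $j$-block of $U$ supplies decay, through either $K$ or Lemma~\ref{lem:stab}. Use $|\varphi+\zeta|_b^2\ge\frac12|\varphi|_b^2-|\zeta|_b^2$, and note that $z_B(\zeta)\le\xi_B$ for small $g$. The polynomials and the linear parts of the $\Upsilon_B$ cost at most $O(1)e^{z_B^2+\xi_B^2}$ per block. Altogether
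\[
\norm F\le O(1)^{|U|}\,t\,\tilde G^2(U,\varphi)\prod_{B\subset U}\exp\big(10z_B^2-\tfrac12C_*|\varphi|_B^2+C\xi_B^2\big).
\]
The same bound holds for $\kh=\ell$ and $\varphi=0$, since $K$ is then bounded by $G(X,\zeta)$ and the exponentials by their $h_+$-norms. Apply Lemma~\ref{lem:ineq}(ii) and \eqref{eq:absorb}.
\end{proof}

We write $F\simeq F'$ if the difference is a sum of $O(1)$ terms of size $\cE$, or of expectations of such terms. Let $E(X)=e^{-V^{(1)}(X)}\wp(-V^{(2)}(X))$.

\begin{lemma}\label{lem:exp}
Let $X$ be a disjoint union of $O(1)$ blocks $b_i$ of scale $j$ or $j+1$. On $b_i$, let $\cI[V_i,W_i]$ be one of $I,\theta I,\hat I$ in the first case, and $I_+$ in the second. Let $Y\subset X$ be a $(j+1)$-polymer, possibly empty, and put $\delta V=\sum_i(V_i-V)(b_i)-V^\flat(Y)$. Then
\[
e^{V^\flat(Y)}\prod_i\cI[V_i,W_i](b_i)\simeq E(X)\Big(1-\delta V+\tfrac12\delta V^2+\sum_iW_i(b_i)\Big).
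\]
In particular, any two such products on $X$ differ by terms of size $\varsigma$.
\end{lemma}
\begin{proof}
Expand $e^{-V^{(1)}(X)-s\delta V^{(1)}}$ to second order in $s$. The remainder at $s=1$ is a term of size $\varsigma^3$. Next put $v_i=V^{(2)}(b_i)$ and $y_i=(V_i-V)^{(2)}(b_i)$, with sums $v$ and $y$. The polynomials
\[
\prod_i\wp(-v_i-y_i)\qquad\text{and}\qquad\wp(-v)(1-y+y^2/2)
\]
both agree with the power series $e^{-v-y}$, up to monomials of degree at least three in the $y_i$ or of total degree greater than $\cM$. Their difference has size $\cE$, by Lemma~\ref{lem:size}(i),(iv). Finally, each $W_i(b_i)$ has size $\eb^2+\cE$. Multiply out and use \eqref{eq:small}.
\end{proof}

\section{RG map estimates}\label{sec:est}

All bounds on $K_+$ will follow from the next inequality.

\begin{proposition}\label{prop:main}
Under \eqref{eq:A},
\[
\norm{K_+}_{\cW_+}\le C_0L^{-\vartheta}\norm K_\cW+C_1\mu\lambda,
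\]
where $C_0$ does not depend on $L$, and $C_1$ does not depend on anything chosen after $\rho$.
\end{proposition}

For connected $X$ put $M(X)=\E\theta K(X)-I^XJ(X)$. The leading part of $K_+(U)$ is
\begin{equation}\label{eq:L}
\cL(U)=\sum_{X\text{ connected},\ X^+=U}I^{U\setminus X}M(X)+\one_{U\in\cB_+}\,I^U\sum_{b\subset U}(1-\Loc_b)\bar J(b).
\end{equation}

\subsection{Part I, reduction to the linear term}

\begin{lemma}\label{lem:red}
For connected $U\in\cP_+$,
\[
\norm{K_+(U)-\one_{|U|\le4n_0}\cL(U)}\le O(\rho\ke+\rho^{-12n_0}\cE)\,A_+(U)\,\bar G_+(U,\varphi).
\]
\end{lemma}
\begin{proof}
\emph{The case $|U|\le4n_0$.} Let $Y\subset U$. We first compute the part of $\cZ(Y)$ that contains neither $\Xi$ nor a factor $K$, namely
\[
\cZ_0(Y)=\E\big[e^{V^\flat(Y)}\hat I^{\,Y\setminus Y^\circ}\theta I^{Y^\circ}\big].
\]
Apply Lemma~\ref{lem:exp}. By \eqref{eq:Vplus}, $\E\,\delta V=(V_+-V+P+Q)(Y)$, and $\Var\delta V=\Var\theta V(Y^\circ)$. Apply the same lemma to $I_+^Y$, where $\delta V=(V_+-V)(Y)$. The squares of the two means differ by a polynomial of size $\varsigma(\eb^2+\ke)$, so
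\[
\cZ_0(Y)-I_+^Y\simeq I^Y\Big(\tfrac12\Var\theta V(Y^\circ)+\big(\E\theta W-P-Q-W_+(V_+)\big)(Y)\Big).
\]
By \eqref{eq:pt} and Lemma~\ref{lem:size}(iii), the large bracket equals $-Q(Y)$ minus the braces in \eqref{eq:Xi}, up to size $\cE$.

Each transferred polynomial has size $\eb^2+\ke$. By \eqref{eq:small}, multiplication by $\Xi(Y)$ therefore adds $I^Y$ times \eqref{eq:Xi}, up to $\simeq$. This cancels the braces.

Terms in which $K$ has two or more components have size $\ke^2\le\cE$. A connected $X\subset Y^\circ$ contributes $I^{Y\setminus X}\E\theta K(X)$, up to size $\varsigma\ke$. Collecting these contributions,
\[
\cZ(Y)\simeq I_+^Y+\sum_{X\subset Y^\circ}I^{Y\setminus X}M(X)+I^Y\sum_{b\subset Y}\big(\bar J(b)-Q(b)\big)
\simeq I_+^Y+\sum_{Z\subset Y}I_+^{Y\setminus Z}\cL(Z).
\]
Now \eqref{eq:mob} gives $K_+(U)\simeq\cL(U)$. The claim follows from Lemma~\ref{lem:term} and $A_+(U)\ge\rho^{4n_0}$.

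\emph{The case $|U|>4n_0$.} No cancellation is needed here. Write $\theta I=\hat I+(\theta I-\hat I)$ to obtain
\[
\cZ(Y)=\Xi(Y)\,e^{V^\flat(Y)}\sum_{X,X'}\one_{(X\cup X')^+\subset Y}\,\hat I^{\,Y\setminus(X\cup X')}\,\E\big[(\theta I-\hat I)^{X'}\theta K(X)\big],
\]
where $X,X'$ are disjoint $j$-polymers. Expand $\Xi$ by choosing $1$, $\psi\one_{Z'\subset Y}$ or $-\psi\one_{Z\subset Y}$ from each transfer. The indicators combine into $\one_{Y_0\subset Y}$ for some $Y_0\in\cP_+$. The sum over $Y$ in \eqref{eq:map} then produces the factor
\[
\prod_{B\subset U\setminus Y_0}\big(e^{V^\flat(B)}\hat I^B-I_+(B)\big).
\]
By Lemma~\ref{lem:exp}, $K_+(U)$ is thus the expectation of a sum of $O(1)^{|U|}$ terms on $U$.

In one such term, let $\nu$ be the total number of components of $X$, blocks of $X'$, chosen polynomials $\psi$, and blocks of $U\setminus Y_0$. Each of these objects contributes a factor $\varsigma$ to the size. Each covers at most $n_0$ blocks of $U$, except that a component $X_1$ of $X$ covers $X_1^+$. Lemma~\ref{lem:ineq}(v) therefore bounds the size by $\varsigma^\nu\rho^{4(|U|-n_0\nu)}$.

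If $\nu\ge3$, this is at most $\rho^{4|U|-12n_0}\varsigma^3$, once $4c\le\rho^{4n_0}$. If $\nu\le2$, then $X$ must be nonempty, and the size is at most $\ke\rho^{4(|U|-2n_0)}\le\ke\rho^{2|U|}$. Apply Lemma~\ref{lem:term}, and absorb $O(1)^{|U|}$ into $\rho^{|U|/2}$.
\end{proof}

\subsection{Part II, contraction}

\begin{lemma}\label{lem:contr}
For connected $U\in\cP_+$,
\[
\omega_+(\kh)\norm{\cL(U)}\lesssim L^{-\vartheta}\norm K_\cW\,A_+(U)\,\bar G_+(U,\varphi).
\]
\end{lemma}
\begin{proof}
If $X$ is not small, then $M(X)=\E\theta K(X)$, and $A(X)\le\rho^{1/2}A_+(U)^2$ by Lemma~\ref{lem:ineq}(v). By Lemma~\ref{lem:term}, these $X$ contribute $O(\rho^{1/2})\ke A_+\bar G_+$ to $\norm{\cL(U)}$. This suffices for small $\rho$. The remaining contributions occur only when $A_+(U)=1$.

Let $X$ be small and $B\subset U=X^+$. By construction $\Tay_6M(X)=0$. By \eqref{eq:EK} and Lemmas~\ref{lem:size} and \ref{lem:stab}, $\norm{M(X)}_{\kh,T(s\varphi)}\lesssim\ke\,e^{z_B^2}\tilde G^2(X,\varphi)$ for $s\in[0,1]$. Lemma~\ref{lem:field} then bounds $\norm{\pi_*M(X)}$ by
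\begin{equation}\label{eq:gain}
C\,\frac{\kh_+^{(*)}}{\kh^{(*)}}\Big(\frac{\kh_+}{\kh}\Big)^pL^{-q}\ \ke\,e^{2z_B^2}\,\tilde G^2(U,\varphi),
\end{equation}
with $(p,q)=(6,0)$. The polynomial $(1-\Loc_b)\bar J(b)$ has norm $\lesssim\ke$ at scale $j$ and zero field. By Lemma~\ref{lem:space} and \eqref{eq:prod}, its component of degree $p$ and order at least $q$ also obeys \eqref{eq:gain}.

Multiply by $I^{U\setminus X}$ or $I^U$. By Lemma~\ref{lem:stab} and \eqref{eq:absorb}, the field-dependent factors become $\lesssim\bar G_+(U,\varphi)$. The number of contributing $X$ or $b$ is $\lesssim L^d$ in the bulk and $\lesssim1$ in the other sectors. The sector $\ox$ contributes only if $j\ge j_\ox$.

It remains to bound
\[
L^{d\one_{*=\bulk}}\,\frac{\omega_+(\kh)}{\omega(\kh)}\,\frac{\kh_+^{(*)}}{\kh^{(*)}}\Big(\frac{\kh_+}\kh\Big)^pL^{-q}.
\]
The worst pairs $(p,q)$ allowed by the spin symmetry and Lemma~\ref{lem:loc} are listed below. Inserting the weights shows that the expression is $\lesssim L^{-t}$, with $t$ as follows.
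\[
\begin{array}{c|c|c|c|c}
*&(p,q)&\kh=\ell,\ d\ge5&\kh=\ell,\ d=4&\kh=h\\\hline
\bulk&(6,0),\ (4,q_4+2),\ (2,q_2+2)&2d-7+2\eta&2+\eta&\beta\kb+2\\
\#&(3,0),\ (1,q_1+1)&2d-7+2\eta&q_1+1+2\eta&\beta\kb+1\\
\ox&(2,0)&2d-7+2\eta&2+\eta&\beta\ka+\frac d2\epsilon'
\end{array}
\]
For $d=4$, we have $q_1=0$ if $\eta=0$ and $q_1=1$ otherwise. So every entry is at least $\vartheta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Combine Lemmas~\ref{lem:red}, \ref{lem:contr} and \ref{lem:Y}, with $c\le\rho^{12n_0+1}$. This gives
\[
\norm{K_+}_{\cW_+}\le\big(CL^{-\vartheta}+O(\rho)\big)\norm K_\cW+O(\rho^{-12n_0})\mu\lambda,
\]
and $O(\rho)\le L^{-\vartheta}$ for small $\rho$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebraic assertions are Lemma~\ref{lem:alg}. We take $m=0$, that is, complex scalars, unless stated otherwise. Each Taylor coefficient $D^pK_+(U)(\varphi;f)$ is holomorphic in $(\dot V,K)$. These coefficients determine the norm, and $K_+$ is bounded by Proposition~\ref{prop:main}. So Cauchy's formula shows that $K_+$ is holomorphic with values in $\cN_+$.

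Put $C_{\rm RG}=64L^{\beta\ka}C_1$. Since $\lambda\le g^{3/4}\omega$, every $K\in\cK$ has $\norm K_\cW\le g^{1/4}\omega$ when $g$ is small.

\emph{Proof of \eqref{eq:C}.} We have $\lambda\le23L^{\beta\ka}\lambda_+$. By \eqref{eq:theta}, $C_0L^{-\vartheta}\le\frac1{128}L^{-\max\{1/2,\beta\ka\}}$ for large $L$. Proposition~\ref{prop:main} with $\dot V=0$ then gives $\norm{K_+}_{\cW_+}<C_{\rm RG}\lambda_+$. Cauchy's estimate in $K$, with radius $g^{1/4}\omega$, gives $\norm{D_KK_+}_{\cW_+}\le2C_0L^{-\vartheta}+C_1g^{1/2}$, which is the second bound.

\emph{Proof of \eqref{eq:K}.} On the domain \eqref{eq:A} we have $\norm{K_+}_{\cW_+}\le(1+C_1)\omega$. Cauchy's estimate with radii $cgr/2$ and $c\omega/2$ gives the cases $q\ge1$. For $q=0$, keep $K\in\cK$ fixed, so that $\norm{K_+}_{\cW_+}\le(C_{\rm RG}+C_1)\mu\lambda$. Cauchy's estimate in $\dot V$ gives the claim if $d\le5$ or $p\ge\cM$.

If $p<\cM$, take $m=p$ and $\dot V=\tau U$ with $\norm U_\cV=cgr$. Then $\mu=1$, and the coefficient of $\tau^p$ in $K_+$ is $D_{V_\bulk}^pK_+(U,\dots,U)/p!$. Polarisation gives the claim.

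\emph{Proof of \eqref{eq:R}.} The remainder $R$ is the image of $Q$ under a fixed bounded linear map, so it is linear in $K$. The proof of $\norm Q_\ell\lesssim\norm K_\cW$ used only $\norm{1/I(b)}_{\ell,T(0)}\lesssim1$. By Lemma~\ref{lem:W}, this remains true on the larger ball $\norm{\dot V}_\cV\le c$. Apply Cauchy's estimate on that ball.

\emph{Continuity in $\mathbf a$.} Here constants may depend on $N$ and $g$. The conditions of Definition~\ref{def:FRD} on $(\Gamma_k)$ are convex, so we may differentiate \eqref{eq:map} along a segment joining two such families. The derivative of $\E\theta F$ is $\frac12\E\theta\Delta_{\dot\Gamma_+}F$.

The result is a finite sum of terms, each multiplied by an entry of some $\dot\Gamma_k$. These terms contain extra polynomials and at most two field derivatives of $K$. As $h_+\le h/2$, the $h_+$-norms of those derivatives are bounded by a multiple of the $h$-norm of $K$. So the proof of Lemma~\ref{lem:term} applies with $\kh=h$, and the $h_+$-norm dominates the $\ell_+$-norm. Hence $K_+$, and likewise $R$, is Lipschitz in $(\Gamma_k)$, uniformly on \eqref{eq:A}. Cauchy's estimate extends this to all derivatives.
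\end{proof}

\appendix

\section{Functional and large set inequalities}\label{app:ineq}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
(i) On an interval of length $t$, $\max|f|^2\lesssim t^{-1}\sum(|f|^2+t^2|\nabla f|^2)$. Applying this in each coordinate gives
\[
\sum_{b\subset(B^\square)^\square}\ \max_{x\in b,\,|\alpha|\le3d}L^{2j|\alpha|}|\nabla^\alpha\zeta_x|^2\lesssim\chi\ell^2\xi_B^2 .
\]
Both claims follow on multiplying $\zeta$ by a smooth cutoff around $b^\square$ or $B^\square$.

(ii) The sum $\sum_{B\subset U}\xi_B^2$ is the squared length of a Gaussian vector of dimension $\lesssim L^{d(j+1)}|U|$. By \eqref{eq:Gamma}, its covariance $\Sigma$ has entries $\lesssim L^{-4d-dj}$, of which $\lesssim L^{d(j+1)}$ are nonzero in each row. So $\norm\Sigma\lesssim L^{-3d}$ and $\operatorname{tr}\Sigma\lesssim L^{-3d}|U|$. The expectation equals $\det(1-2L\Sigma)^{-1/2}\le e^{2L\operatorname{tr}\Sigma}\le2^{|U|}$.

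(iii) Lemma~\ref{lem:space} with $p=1$ and $q=2$ gives $\norm{\varphi/\ell}_{\tilde\Phi(b^\square)}\lesssim L^{-2-[\varphi]}\tilde z_B$ for $b\subset B$. Squaring and summing over $b$ gives $\log\tilde G^2(B,\varphi)\lesssim L^{-2}\tilde z_B^2$.

(iv) On $B^\square$ write $\varphi=f+\varphi'$, where $f$ is affine (constant if $j+1=N$) and $\norm{\varphi'}_{\Phi_+}=\ell_+\tilde z_B$. A cutoff gives $z_B(f)\lesssim\max_B|f/h_+|\lesssim|f|_B$. Since $X$ fills a fraction at most $(2/L)^d$ of $B$, also $|f|_B\lesssim|f|_{B\setminus X}$. The triangle inequality completes the proof.

(v) Visit the blocks of $X$ by a walk of length at most $2|X|$, and cut it into pieces of at most $\lfloor L/2\rfloor$ blocks. The $\square$-neighbourhood of a piece has diameter less than $L^{j+1}$, so it meets at most $2^d$ blocks of $\cB_+$. Hence $|X^+|\le2^d\lceil5|X|/L\rceil$. For large $L$, this implies $(|X^+|-2^d)_+\le\frac14(|X|-2^d)_+$.
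\end{proof}

\section{Choice of monomials in $d\ge6$}\label{app:basis}

\begin{lemma}
For $d\ge6$ there are monomials satisfying (L1)--(L3).
\end{lemma}
\begin{proof}
For the observables take forward differences of $\varphi^{(1)}$. Call a local polynomial \emph{null} if its translates sum to zero. Equivalently, it is a lattice divergence, or its symbol vanishes at zero total momentum. We construct a linear right inverse of the jet map which sends jets of null polynomials to null polynomials.

A basis of its range, adapted to the order, then satisfies (L1). Condition (L3) also follows. Indeed, adding a multiple of $\Delta|\varphi|^2$ to $U$ changes $\F_{\pi,w_i}[U_x;U(\Lambda)]$ by a null polynomial, and $\Loc_x$ keeps it null. The case $i=N$ reduces to $i=N-1$, because $e_-$ fixes $\Delta|\varphi|^2$.

\emph{Degree four.} By Newton's formula, any jet is attained by a combination of products of fields with at most $q_4$ forward differences in total. The jet of a divergence is attained by the divergence of such combinations with at most $q_4-1$ differences. Averaging makes these representatives symmetric. Lift in this way a basis of the null jets, and then its extension to a basis of all symmetric jets, using $|\varphi|^4$ as one of the lifts.

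In these polynomials at $x=0$, any two fields of a product sit at points $y,y'$ with $|y|_1+|y'|_1\le q_4+1\le d-3$. So (L2) holds provided the quadratic monomials span a space containing $\mathcal R$, the space of symmetric combinations of the $\varphi_y\cdot\varphi_{y'}$ with $|y|_1+|y'|_1\le d-3$.

\emph{Degree two.} A nonzero trigonometric polynomial of $\ell^1$-degree at most $t$ vanishes at zero to order at most $2t$. To see this, expand it in the products $\prod_i(1-\cos k_i)^{m_i}(\sin k_i)^{\varepsilon_i}$ with $\varepsilon_i\in\{0,1\}$ and $\sum(m_i+\varepsilon_i)\le t$. Their leading monomials are distinct and have degree at most $2t$.

Since $q_2=2(d-3)$, the jet map is injective on $\mathcal R$. The same fact, applied at zero total momentum, shows that an element of $\mathcal R$ with a null jet is null. Extend the inverse of the jet map from $\mathcal R$, first to the remaining null jets and then to all symmetric jets, with representatives as in degree four. The three prescribed quadratic monomials lie in $\mathcal R$.
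\end{proof}

\section{Necessity of the corrections}\label{app:ex}

This appendix justifies Remark~\ref{rem:compare}(2) and is not used in the proof. Take $\Gamma_k=0$ for all $k$, which the hypotheses allow, and $g_j=g_{j+1}=g$. Let $V=\frac g4|\varphi|^4$ and $K=0$, so that $W=P=0$. Consider any map with the properties stated in \cite{P}.

\emph{Corrections (a) and (b).} Let $d=4$ and $N=j+2$, and let $\po,\px$ be neighbours. Define $\dot K(b)=\sigma_\ox|\varphi_\po|^2I(b)$ on the block containing $\po$, and $\dot K=0$ elsewhere. Put
\[
t_i=\ell_{\sigma\sigma,i}\ell_i^2+\omega_ih_{\sigma\sigma,i}h_i^2 .
\]
The computation of Lemma~\ref{lem:stab} at scale $j$, together with Lemma~\ref{lem:ineq}(iv) at that scale if $j\ge1$, gives $\norm{\dot K}_\cW\lesssim t_j$ for small $g$.

Differentiate \eqref{eq:id} in the direction $\dot K$, and divide by $I^\Lambda$. By the graded structure, only the sector $\ox$ varies. Discard all terms of degree greater than two. Every bulk factor is then $1+o(1)$ in both norms at $\varphi=0$, as $g\to0$ and uniformly in $j$. Thus
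\[
|\varphi_\po|^2=\text{const}+\sum_{U\text{ connected},\ \po\in U^\square}(1+o(1))\,\dot K_{+,\ox}(U).
\]
The sum of $A_+(U)$ over these $U$ is $\lesssim1$, so $\norm{D_KK_+}_{\cW_+}\gtrsim t_{j+1}/t_j$.

For $j=0$ and small $g$, this ratio is $\asymp L^{-2-\eta}$. This contradicts \eqref{eq:C} for large $L$ if $\ka=3$ and $\eta>2/5$. If $\beta\ka+2\epsilon'<1/2$, the ratio tends to $L^{-\beta\ka-2\epsilon'}$ as $j\to\infty$, which again contradicts \eqref{eq:C}.

\emph{Correction (c).} Let $d\ge6$, $N=1$ and $p=\cM+1$. Let $U$ be a quartic monomial of positive order that is not null. The identity \eqref{eq:id} forces $K_+(\Lambda)=e^{\delta u(\Lambda)}I^\Lambda-I_+(\Lambda)$, and all $V$-derivatives of $R$ tend to zero with $g$. So, as $g\to0$, the component of degree $4p$ of $D^p_{V_\bulk}K_+(U,\dots,U)$ tends to
\[
(-1)^p\Big(U(\Lambda)^p-\sum_xU_x^p\Big).
\]
This polynomial is not zero, since $\sum_xU_x^p$ is additive over fields with distant supports and $U(\Lambda)^p$ is not. Evaluating the $h_+$-norm at $\varphi=0$ shows that $\norm{D_{V_\bulk}^pK_+}_{\cW_+}$ is at least a constant times $\omega_+h_+^{4p}$. This is of order $g^{9/4-p}$, so the bound of order $g^{3-p}$ cannot hold.

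\begin{thebibliography}{99}
\bibitem{ABKM} S.~Adams, S.~Buchholz, R.~Koteck\'y and S.~M\"uller. Cauchy--Born rule from microscopic models with non-convex potentials. arXiv:1910.13564.
\bibitem{AKM} S.~Adams, R.~Koteck\'y and S.~M\"uller. Strict convexity of the surface tension for non-convex potentials. arXiv:1606.09541.
\bibitem{BBS3} R.~Bauerschmidt, D.~C.~Brydges and G.~Slade. A renormalisation group method. III. Perturbative analysis. \emph{J. Stat. Phys.} 159 (2015). arXiv:1403.7252.
\bibitem{BBS} R.~Bauerschmidt, D.~C.~Brydges and G.~Slade. \emph{Introduction to a Renormalisation Group Method}. Lecture Notes in Mathematics 2242, Springer, 2019.
\bibitem{Bry} D.~C.~Brydges. Lectures on the renormalisation group. In \emph{Statistical Mechanics}, IAS/Park City Math. Ser. 16, Amer. Math. Soc., 2009.
\bibitem{BS1} D.~C.~Brydges and G.~Slade. A renormalisation group method. I. Gaussian integration and normed algebras. \emph{J. Stat. Phys.} 159 (2015). arXiv:1403.7244.
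\bibitem{BS2} D.~C.~Brydges and G.~Slade. A renormalisation group method. II. Approximation by local polynomials. \emph{J. Stat. Phys.} 159 (2015). arXiv:1403.7253.
\bibitem{BS4} D.~C.~Brydges and G.~Slade. A renormalisation group method. IV. Stability analysis. \emph{J. Stat. Phys.} 159 (2015). arXiv:1403.7255.
\bibitem{BS5} D.~C.~Brydges and G.~Slade. A renormalisation group method. V. A single renormalisation group step. \emph{J. Stat. Phys.} 159 (2015). arXiv:1403.7256.
\bibitem{BY} D.~C.~Brydges and H.-T.~Yau. Grad $\phi$ perturbations of massless Gaussian fields. \emph{Comm. Math. Phys.} 129 (1990), 351--392.
\bibitem{P} J.~Park. A renormalisation group map for short- and long-ranged weakly coupled $|\varphi|^4$ models in $d\ge4$ at and above the critical point. arXiv:2511.03495.
\bibitem{P2} J.~Park. Torus scaling limits and the plateau of the critical weakly coupled $|\varphi|^4$ model in $d\ge4$. arXiv:2511.06321.
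\end{thebibliography}

\end{document}
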